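\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\baselineskip=17pt

\title[The best constant in degree two]
{The best constant in the Gel'fond type criterion in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle


\section{Introduction}

Write $H(P)$ for the {\it height} of a polynomial $P$, that is, the maximum norm of its vector of coefficients. For a real number $\xi$ and an integer $n\ge1$, the box principle supplies at every scale $X\ge 1$ a non-zero $P\in\bZ[T]$ with $\deg(P)\le n$, $H(P)\le X$ and $|P(\xi)|\ll X^{-n}$. A criterion of Gel'fond type asserts that one cannot do much better at all large scales, unless $\xi$ is algebraic of degree at most $n$. Davenport and Schmidt proved such a criterion with the exponent $2n-1$ (Theorem 2b of \cite{DS2}). For $n\ge 3$, this exponent has since been lowered, notably by Bugeaud and Schleischitz \cite{BS} and by Po\"els \cite{Po}, but its best value is not known.

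In degree two, the best exponent is $\gamma^2$, where $\gamma=(1+\sqrt5)/2$. Consider the conditions
\begin{equation}\label{criterion}
 P\in\bZ[T]\setminus\{0\},\quad \deg(P)\le 2,\quad H(P)\le X,\quad
 |P(\xi)|\le CX^{-\gamma^2}.
\end{equation}
Arbour and Roy \cite{AR} proved that, if they are solvable for all large $X$ with $C=1/4$, then $[\bQ(\xi):\bQ]\le 2$. Roy showed that this fails when $C$ is large enough (Theorem 1.2 of \cite{Roy1}). The argument of \cite{AR} allows any $C<(6\cdot 2^{1/\gamma})^{-1/\gamma}\cong 0.253$, and that paper leaves open the best value of $C$. We know of no later improvement. Our purpose is to show that the best value is $1$.

For $\xi\in\bC$ and $X\ge1$, let $\psi(X)$ be the least value of $|P(\xi)|$ among the non-zero $P\in\bZ[T]$ with $\deg(P)\le2$ and $H(P)\le X$, and put
$$
 \Theta(\xi)=\limsup_{X\to\infty}X^{\gamma^2}\psi(X).
$$

\begin{theorem}\label{main}
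Every $\xi\in\bC$ with $\Theta(\xi)\le 1$ satisfies $[\bQ(\xi):\bQ]\le2$.
\end{theorem}

By Theorem 1.5 of \cite{Roy2}, the real numbers with $[\bQ(\xi):\bQ]>2$ and $\Theta(\xi)<\infty$ are exactly Roy's {\it extremal} numbers. They are transcendental (Theorem 1.1 of \cite{Roy1}). Our second result shows that some of them come arbitrarily close to the above bound.

\begin{theorem}\label{sharp}
For each integer $\ell\ge6$, there is a real number $\xi$ with $[\bQ(\xi):\bQ]>2$ and $|\xi-1/\ell|\le 3/\ell^2$ such that
$$
 \Theta(\xi)\le\frac{(1+\xi)^{\gamma^2}}{(1+\xi+\xi^2)^{\gamma}}
 <1+\frac{3}{2\ell}.
$$
\end{theorem}

Thus the infimum of $\Theta$ on the transcendental numbers is $1$, and it is not attained. In terms of the criterion, we obtain at once:

\begin{corollary}
Let $C>0$. The solvability of \eqref{criterion} for all large $X$ implies $[\bQ(\xi):\bQ]\le 2$, for every $\xi\in\bC$, if and only if $C\le 1$.
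\end{corollary}

As in \cite{DS1} and \cite{AR}, we start from a sequence of minimal polynomials. We then use the recurrence relation and the $2\times2$ matrix that Roy attaches to an extremal number in \cite{Roy1,Roy2}. With their help, the inequalities for determinants and resultants in \cite{AR} become asymptotic equalities. This alone leads to $\Theta(\xi)>1/2$. The remaining factor $2$ is arithmetic: we show that $\Theta(\xi)\le1$ leaves only a few matrices, and we exclude these by a congruence and by a descent.

Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4.


\section{Preliminaries}

In this section, $\xi$ is a complex number with $[\bQ(\xi):\bQ]>2$. The constants implied in $\ll$, $\asymp$ and $O$ do not depend on the running indices, and $\sim$ means that the ratio tends to $1$.

We identify $p_0+p_1T+p_2T^2$ with $(p_0,p_1,p_2)$, and use $\cdot$, $\wedge$ and $\|\ \|$ for the scalar product, the vector product and the maximum norm. Put $\Xi=(1,\xi,\xi^2)$. For $\ux=(x_0,x_1,x_2)$ and $\uy=(y_0,y_1,y_2)$, put
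$$
 L(\ux)=\|\ux\wedge\Xi\|,\quad \det(\ux)=x_0x_2-x_1^2,\quad
 \langle\ux,\uy\rangle=x_0y_2-2x_1y_1+x_2y_0 .
$$
Then $L(\ux)\asymp\|\ux-x_0\Xi\|$ and $\det(\ux+\uy)=\det(\ux)+\langle\ux,\uy\rangle+\det(\uy)$. With $x'=x_1-\xi x_0$ and $x''=x_2-2\xi x_1+\xi^2x_0$, we have
\begin{equation}\label{taylor}
 \ux\wedge\Xi=x''(T-\xi)-x'(T-\xi)^2,\qquad \det(\ux)=x_0x''-(x')^2 .
\end{equation}
In particular, $|\det(\ux)|\ll\|\ux\|L(\ux)$. For polynomials $P,Q$ of degree at most $2$, we also have
\begin{gather}
 \ux\cdot P=x_0P(\xi)+O\big(L(\ux)H(P)\big),\label{scalar}\\
 (P\wedge Q)\wedge\Xi=P(\xi)Q-Q(\xi)P.\label{double}
\end{gather}

By a {\it system} for $\xi$, we mean a sequence of primitive polynomials $Q_k\in\bZ[T]$ of degree at most $2$, whose heights $Y_k$ tend to infinity, together with a sequence of primitive points $\ux_k=(x_{k,0},x_{k,1},x_{k,2})\in\bZ^3$ such that, for all large $k$,
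\begin{itemize}
\item $Y_{k+1}\asymp Y_k^\gamma$, \ $|Q_k(\xi)|\ll Y_{k+3}^{-1}$ \ and \ $\|\ux_k\|\asymp L(\ux_k)^{-1}\asymp Y_{k+2}$,
\item $\ux_k\cdot Q_k=\ux_k\cdot Q_{k+1}=0$,
\item $\det(Q_{k-1},Q_k,Q_{k+1})\ne0$ \ and \ $\det(\ux_k)\neq0$.
\end{itemize}

The first lemma reworks arguments from \cite{DS1}, \cite{AR} and \cite{Roy2} so as to keep track of $\Theta(\xi)$.

\begin{lemma}\label{system}
If $\Theta(\xi)<\infty$, then $\xi$ is real and admits a system with
$$
 \limsup_{k\to\infty}L(\ux_{k-1})Y_k^\gamma\le\Theta(\xi).
$$
\end{lemma}

\begin{proof}
The step function $\psi$ is positive and tends to $0$. Let $X_1<X_2<\cdots$ be the integers where it drops, put $\epsilon_i=\psi(X_i)$, and choose $P_i$ of height $X_i$ which realizes this minimum. Then $\Theta(\xi)=\limsup\epsilon_iX_{i+1}^{\gamma^2}$.

As $P_{i+1}$ has a larger height and a smaller value than $P_i$, the point $\uz_i=P_i\wedge P_{i+1}$ is non-zero. It is primitive. Otherwise, some non-zero $rP_i+sP_{i+1}$ with $|r|,|s|\le1/2$ would have integer coefficients, height $<X_{i+1}$ and absolute value $<\epsilon_i$ at $\xi$. By \eqref{double},
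$$
 0<L(\uz_i)\le 2X_{i+1}\epsilon_i\ll X_{i+1}^{-\gamma}.
$$
So $z_{i,0}\ne0$ for large $i$ and $z_{i,0}\xi-z_{i,1}\to0$, which shows that $\xi$ is real. Let $I$ be the set of $i$ for which $P_{i-1},P_i,P_{i+1}$ are linearly independent. For $i\notin I$ we have $\uz_i=\pm\uz_{i-1}$. Hence $I$ is infinite.

Let $i\in I$ be large. Since $\uz_i\cdot P_{i-1}$ is a non-zero integer, \eqref{scalar} gives
$$
 X_i^{\gamma^2}\ll\epsilon_{i-1}^{-1}\ll\|\uz_i\|\ll X_iX_{i+1}.
$$
If $\det(\uz_i)=0$, then $\uz_i=\pm(r^2,rs,s^2)$ with coprime integers $r\neq0$ and $s$, and $P_i(s/r)=0$. This gives $\|\uz_i\|\ll r^2\le X_i^2$, against the last display. Therefore
$$
 1\le|\det(\uz_i)|\ll\|\uz_i\|L(\uz_i)\ll X_iX_{i+1}^{-1/\gamma}.
$$
Together, these estimates yield
$$
 X_{i+1}\asymp X_i^\gamma,\quad
 \|\uz_i\|\asymp L(\uz_i)^{-1}\asymp\epsilon_{i-1}^{-1}\asymp X_i^{\gamma^2},
 \quad \epsilon_i\ll X_i^{-\gamma^3}.
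$$
Then \eqref{double} gives $L(\uz_{i-1})\sim\epsilon_{i-1}X_i\asymp X_i^{-\gamma}$. If $j$ is the successor of $i$ in $I$, we have $\uz_{j-1}=\pm\uz_i$, and comparing the values of $L$ gives $X_j\asymp X_i^\gamma$.

Take $Q_k=P_i$ and $\ux_k=\uz_i$, where $i$ is the $k$-th element of $I$. Then $Q_k$ and $Q_{k+1}$ span the plane orthogonal to $\ux_k$, and two consecutive such planes are distinct. So we have a system, and $L(\ux_{k-1})Y_k^\gamma\sim\epsilon_{i-1}X_i^{\gamma^2}$.
\end{proof}

Given a system, we put $e_k=\det(\ux_k)$ and define positive integers $m_k$ and $n_k$ by
$$
 Q_k\wedge Q_{k+1}=\pm m_k\ux_k,\qquad \ux_{k-1}\wedge\ux_k=\pm n_kQ_k .
$$
The identity $(\ux\wedge\uy)\wedge(\uy\wedge\uz)=\det(\ux,\uy,\uz)\uy$ shows that
\begin{equation}\label{dets}
\begin{aligned}
 |\det(Q_{k-1},Q_k,Q_{k+1})|&=m_{k-1}m_kn_k,\\
 D_k:=|\det(\ux_{k-1},\ux_k,\ux_{k+1})|&=m_kn_kn_{k+1}.
\end{aligned}
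\end{equation}
For a point $\ux$ and a matrix $N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we write
$$
 S(\ux)=\begin{pmatrix}x_1&-x_2\\x_0&-x_1\end{pmatrix},\quad
 N^*=\begin{pmatrix}d&-b\\-c&a\end{pmatrix},\quad
 \Phi(N)=cT^2+(d-a)T-b.
$$
The matrix $S(\ux)$ has determinant $\det(\ux)$, its square is the scalar $-\det(\ux)$, and $S(\ux)^*=-S(\ux)$. Direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
 \Phi\big(S(\ux)S(\uy)\big)=\ux\wedge\uy,\qquad
 \tr\big(S(\ux)S(\uy)S(\uz)\big)=-\det(\ux,\uy,\uz),\\
 S(\ux)S(\uy)S(\ux)=-S\big(\langle\ux,\uy\rangle\ux-\det(\ux)\uy\big).
\end{gathered}
\end{equation}
Finally, we put $S_k=S(\ux_k)$ and $N_k=S_{k-1}S_{k+1}S_k$.

\medskip
The second lemma is due to Roy (see Corollary 5.2 of \cite{Roy1} and \S4 of \cite{Roy2}). We recall the proof in our notation.

\begin{lemma}\label{recurrence}
For any system and any large $k$, there is an integer $\rho_k\ne0$ with
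$$
 \langle\ux_k,\ux_{k+1}\rangle\ux_k-e_k\ux_{k+1}=\rho_k\ux_{k-2}.
$$
Moreover, $\rho_k^2e_{k-2}=e_k^2e_{k+1}$ and $N_k=-(\rho_k/e_k)N_{k-1}^*$.
\end{lemma}

\begin{proof}
Lemma 3.1 (iii) of \cite{Roy1} states that, for $\ux,\uy\in\bZ^3$, the point $\uw=\langle\ux,\uy\rangle\ux-\det(\ux)\uy$, denoted there by $[\ux,\ux,\uy]$, satisfies
$$
 \|\uw\|\ll\|\ux\|^2L(\uy)+\|\uy\|L(\ux)^2,\quad
 L(\uw)\ll\big(\|\ux\|L(\uy)+\|\uy\|L(\ux)\big)L(\ux).
$$
For $\ux=\ux_k$ and $\uy=\ux_{k+1}$, this gives $\|\uw\|\ll Y_k$ and $L(\uw)\ll Y_k^{-1}$. By \eqref{scalar}, the integers $\uw\cdot Q_{k-2}$ and $\uw\cdot Q_{k-1}$ then vanish for large $k$. So $\uw=\rho_k\ux_{k-2}$ with $\rho_k\in\bZ$, that is, $S_kS_{k+1}S_k=-\rho_kS_{k-2}$. Taking determinants gives $\rho_k^2e_{k-2}=e_k^2e_{k+1}\neq0$. Multiplying instead by $S_{k-1}S_k$ on the left gives the last formula.
\end{proof}

To a real $\xi$ and an invertible real matrix $N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we attach
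\begin{gather*}
 t=\tr(N),\quad \nu=\det(N),\quad q=b+(a-d)\xi-c\xi^2,\\
 \alpha=a-c\xi,\quad \beta=d+c\xi,
\end{gather*}
so that
\begin{equation}\label{cq}
 \alpha+\beta=t,\qquad cq=\alpha\beta-\nu .
\end{equation}
We also attach to them the non-zero polynomials
\begin{align*}
 A=\Phi(S(\Xi)N)&=(T-\xi)(\alpha T+b-d\xi)=\alpha(T-\xi)^2+q(T-\xi),\\
 B=\Phi(S(\Xi)N^*)&=(T-\xi)(\beta T-b-a\xi)=\beta(T-\xi)^2-q(T-\xi),
\end{align*}
which satisfy $A\wedge B=tq\,\Xi$. They are close relatives of the quadratic forms associated with an extremal number in \cite{Roy3}. We denote by $h$ the larger and by $h_0$ the smaller of $H(A)$ and $H(B)$.

\begin{lemma}\label{asymptotic}
Given a system, let $N$ be a non-zero matrix proportional to $N_k$ for all large even $k$. Put $A_k=A$ for $k$ odd and $A_k=B$ for $k$ even. Then $tq\ne0$, and the numbers
$$
 K_k=|t|\,|q|^\gamma H(A_k)^{-\gamma^2}L(\ux_{k-1})Y_k^\gamma
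$$
satisfy
\begin{equation}\label{K}
 K_k\asymp1,\qquad K_{k+1}K_k^{1/\gamma}\sim m_k^\gamma\,|e_k|\,n_k^{1/\gamma}.
\end{equation}
Moreover, $|Q_k(\xi)|Y_{k+1}\sim m_kL(\ux_k)$.
\end{lemma}

Such an $N$ exists by Lemma \ref{recurrence}, and rescaling it does not change $K_k$.

\begin{proof}
Put $\lambda_k=Y_k/H(A_k)$ and $\mu_k=L(\ux_k)/H(A_{k+1})$. By \eqref{identities}, $Q_{k+1}$ is proportional to $\Phi(S_{k+1}S_k)$, hence to $\Phi(S_{k-1}N_k)$. Since $\ux_{k-1}/x_{k-1,0}\to\Xi$, we deduce that
$$
 Q_k=\pm\lambda_k\big(A_k+o(1)\big).
$$
The first coordinate of $Q_k\wedge Q_{k+1}$ then gives $m_k|x_{k,0}|=\lambda_k\lambda_{k+1}(|tq|+o(1))$. As $|x_{k,0}|\asymp\lambda_k\lambda_{k+1}$, this forces $tq\ne0$.

In the equality $\pm m_k\,\ux_k\wedge\Xi=Q_k(\xi)Q_{k+1}-Q_{k+1}(\xi)Q_k$, the last term has norm $\ll Y_k/Y_{k+4}=o(L(\ux_k))$. This proves the last assertion, and shows that
$$
 \ux_k\wedge\Xi=\pm\mu_k\big(A_{k+1}+o(1)\big).
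$$
By \eqref{taylor}, we get $|x_k''|\sim|q|\mu_k$ and so $|e_k|\sim|x_{k,0}||q|\mu_k$. We also have $\ux_{k-1}\wedge\ux_k=x_{k,0}\,\ux_{k-1}\wedge\Xi+o(1)$, whence $n_k\lambda_k\sim|x_{k,0}|\mu_{k-1}$. Eliminating $x_{k,0}$, we find
$$
 m_k|e_k|\sim|t|q^2\lambda_k\lambda_{k+1}\mu_k,\qquad
 m_kn_k\sim|tq|\lambda_{k+1}\mu_{k-1}.
$$
Since $K_k=|t||q|^\gamma\mu_{k-1}\lambda_k^\gamma$, multiplying the first relation by the power $1/\gamma$ of the second gives the asymptotic formula in \eqref{K}. The estimate $K_k\asymp1$ follows from the definition of a system.
\end{proof}

The next three lemmas concern only the pair $(\xi,N)$. We may change the signs of $\xi,b,c$ simultaneously, replace $N$ by $-N$, or replace $N$ by $N^*$, without affecting $|\xi|$, $|t|$, $|q|$, $\nu$, $h$ or $h_0$. When $\xi tq\ne0$, we can therefore arrange that
$$
 \xi>0,\qquad t>0,\qquad q>0,
$$
and we do so in all three proofs. The coefficients of $A$ and $B$ then give
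\begin{equation}\label{coefficients}
\begin{gathered}
 h\ge|\alpha|,\quad h\ge|\beta|,\quad h\ge2\alpha\xi-q,\quad h\ge\xi(q+\beta\xi),\\
 h\ge q+2\beta\xi=b+t\xi+c\xi^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{half}
If $\xi tq\neq0$, then $|t||q|^\gamma<2h_0h^\gamma$.
\end{lemma}

\begin{proof}
From $A\wedge B=tq\,\Xi$ we get $tq\le2h_0h$, which suffices if $q<h$. If $q\ge h$, then \eqref{coefficients} shows that $u=-\beta\ge0$. As $q^2$ is the discriminant of $B$ and $t=\alpha-u$, we have
\begin{equation}\label{discriminant}
 q^2\le H(B)(h+4u),\qquad t\le H(A)(1-u/h).
\end{equation}
Hence $tq^\gamma\le tq^2h^{\gamma-2}\le(1-u/h)(1+4u/h)h_0h^\gamma\le(25/16)h_0h^\gamma$.
\end{proof}

We call the pair $(\xi,N)$ {\it critical} if $\xi$ is real and irrational, $N$ has integer entries, $(|t|,|\nu|)$ is either $(1,2)$ or $(n^2,1)$ with $n\in\{1,\dots,6\}$, and
\begin{equation}\label{critical}
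 h^\gamma\le s|q|,\quad\text{where}\quad s=|t/\nu|^{1/2}.
\end{equation}

\begin{lemma}\label{smallq}
A critical pair satisfies $|q|<h$.
\end{lemma}

\begin{proof}
We use the following elementary inequalities:
\begin{itemize}
\item[(a)] $5y-4<(3/2)y^{\sqrt5}$ for $y>0$,
\item[(b)] $y^\gamma>5y-12$ for $y>0$,
\item[(c)] $y^\gamma>2y-1$ for $y\ge2$,
\item[(d)] $(1+y)^\gamma>1+y+y^2$ for $0<y\le1$.
\end{itemize}
Indeed, the maximum of $(5y-4)y^{-\sqrt5}$ is $1.41\dots$, at $y=1+1/\sqrt5$, and the minimum of $y^\gamma-5y$ is $-11.85\dots$, at $y=(5/\gamma)^\gamma$. Inequality (c) follows from $2^\gamma>3$ by differentiation. For (d), the function $((1+y)^\gamma-1)/y=\gamma\int_0^1(1+yz)^{\gamma-1}dz$ is concave and exceeds $1+y$ at $0$ and $1$.

Suppose that $q\ge h$. Then $u=-\beta\ge0$ and $t+u\le h$. By \eqref{discriminant} and \eqref{critical},
\begin{equation}\label{sqrtfive}
 h^{\sqrt5}\le s^2(h+4u)\le s^2(5h-4t).
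\end{equation}
Applying (a) to $y=h/t$ gives $|\nu|t^{\sqrt5-2}<3/2$. So $|\nu|=1$ and $t\in\{1,4\}$. By convexity, the inequality between the outer terms of \eqref{sqrtfive} defines an interval of values of $h$. For $t=1$, it contains $1$ but not $3$, so $h<3$. For $t=4$, it contains $6$ but neither $5$ nor $7$, so $5<h<7$.

We have $c\ne0$, as otherwise $t\in\{0,\pm2\}$. So $u$ is irrational, hence positive. By \eqref{cq}, $-cq=u(t+u)+\nu>-q$, and thus $c\le-1$. If $c\le-2$, then $2h^\gamma/s\le h(h-t)+1$. For $t=1$, this gives $h^{2-\gamma}\ge2$, against $h<3$. For $t=4$, it gives $h^2-9h+13>0$ by (b), against $5<h<7$. Therefore
$$
 c=-1,\qquad q=u(t+u)+\nu .
$$
Moreover $u>1$. For $t=1$, this follows from (d), since $(1+u)^\gamma\le q$. For $t=4$, it follows from \eqref{sqrtfive}, since $4u\ge h^{\sqrt5}/4-h>4$ when $h>5$. In particular $h>t+1$, and (c) for $t=1$, or (b) for $t=4$, gives
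\begin{equation}\label{qlarge}
 q\ge h^\gamma/s>\max\{2h-t,\ h^{3/2}/s\}.
\end{equation}

By \eqref{coefficients}, we have $2t\xi\le h-q+2(q-u\xi)\le2h/\xi$, so $\xi\le\sqrt{h/t}$. We also have $q\le h/\xi+(h-t)\xi$. The right-hand side is convex in $\xi$, and takes the values $2h-t$ at $1$ and $h^{3/2}/s$ at $\sqrt{h/t}$. So \eqref{qlarge} forces $\xi<1$. The integer $j=-d=u-\xi$ is then positive, and
$$
 \nu+j(t+j)=b<b+t\xi-\xi^2\le h .
$$
If $t=1$, this requires $\nu=-1$. Then $q\le h^2-h-1<2h-1$, against \eqref{qlarge}. If $t=4$, it requires $j=1$, so that $b\ge4$ and $q=b+6\xi+\xi^2$. Then $2q>5h-12\ge5(b+4\xi-\xi^2)-12$ gives $7\xi^2-8\xi>0$, against $0<\xi<1$.
\end{proof}

We can now reduce the critical pairs to two cases. Put
$$
 M=\begin{pmatrix}2&3\\1&2\end{pmatrix}.
$$

\begin{lemma}\label{list}
If $(\xi,N)$ is critical, then either $|t|=16$ and $\nu=1$, or $N\in\{\pm M,\pm M^*\}$ and $|\xi|<1/10$.
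\end{lemma}

\begin{proof}
The conclusion is unaffected by our normalization. Lemma \ref{smallq} and \eqref{critical} give $h<s^\gamma\le t$. So $\alpha$ and $\beta$ are positive and lie in $[t-h,h]$.

Suppose first that $t=1$, and put $y=\max\{\alpha,\beta\}\in[1/2,1)$. As $\alpha$ is not an integer, we have $c\ne0$. By \eqref{cq}, \eqref{coefficients} and \eqref{critical},
\begin{equation}\label{traceone}
 1+\frac{2\beta|c|\xi}{|\alpha\beta-\nu|}\le\frac hq\le sy^{-1/\gamma}.
\end{equation}
If $|\nu|=2$, then $y<2^{-\gamma/2}<4/7$, so $\beta$ and $|c|\xi=|a-\alpha|$ both exceed $3/7$. Then \eqref{traceone} gives $57/49<2^{1/\gamma-1/2}$, which is false. If $\nu=1$, then $c<0$, so $a\le0$ and $|c|\xi\ge\alpha$. If $\nu=-1$, then $cq>1>q$, so $c\ge2$. Since $d\le0$ is prime to $c$, we get $c\xi\ge1+\beta$, and the left-hand side of \eqref{traceone} is at least $1+2\beta$. Now $\alpha\le1-\alpha\beta\le3y^2$. So, for $\nu=\pm1$, this left-hand side is at least
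$$
 1+\frac{2\alpha\beta}{1-\alpha\beta}\ge1+\frac23\cdot\frac{1-y}{y}>y^{-1/\gamma},
$$
by Bernoulli's inequality. This contradicts \eqref{traceone}.

Thus $t=n^2$ with $2\le n\le6$, $\nu=\pm1$, and $n^2/2\le h<n^\gamma$. We have $\alpha\beta\ge h(t-h)>1$, so $c>0$ and $b<h$. Using $q\ge h^\gamma/n$, we find
$$
 c\le\frac{n(n^4/4+1)}{h^\gamma},\qquad
 c\xi\le\frac{\alpha\beta+1}{q}\cdot\frac{h-q}{2\beta}
 \le\frac{h(h-q)}{q}\le nh^{2-\gamma}-h .
$$
Both upper bounds are decreasing for $h\ge n^2/2$. Evaluating them at $n^2/2$, and noting that $n^2-n^\gamma-c\xi<d<n^\gamma$, we obtain the following table.
$$
\begin{array}{l|ccccc}
 n&2&3&4&5&6\\ \hline
 n^\gamma<&3.07&5.92&9.43&13.52&18.16\\
 c\xi<&0.61&0.83&0.86&0.63&0.10\\
 b,c\le&3&5&9&13&18\\
 d&1,2,3&3,4,5&6,7,8,9&11,12,13&18\\
 ad&3,4&18,20&60,63,64&154,156&324
\end{array}
$$
The equation $bc=ad\pm1$ has no solution in these ranges for $n=3,5,6$.

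For the other two values, observe that
\begin{equation}\label{twothirds}
 h\ge t/2+2/3\quad\text{if}\quad |a-d|=2\ \text{ and }\ c\le b=t/2 .
\end{equation}
Indeed, $h\ge\beta>d$ settles the case $d>a$, and $3h\ge2(a-c\xi)+b+t\xi\ge2a+b$ settles the other.

If $n=4$ and $\nu=-1$, the table forces $b=c=8$ and $|a-d|=2$. Then $h^\gamma\ge(26/3)^\gamma>32.9$, while \eqref{cq} gives $4q\le32.5$. This contradicts \eqref{critical}.

If $n=2$, then $a-d\le2$, so $h^\gamma\le2q<2b+4\xi<b+h$. As $h\ge2$, this gives $b\ge2$. If $b=2$, then $ad=3$ and $c\le2$, so \eqref{twothirds} gives $h\ge8/3$ and $h^\gamma-h>2.2$, a contradiction. Hence $b=3$, which forces $N=M$. Finally, $3+4\xi<h<3.07$ gives $\xi<1/10$.
\end{proof}

The matrix $M$ does form a critical pair with small values of $\xi$. To exclude it, we use a descent modelled on the classical one for Markoff's equation. Let $\cE$ be the set of $\ux\in\bZ^3$ with
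$$
 \det(\ux)=\pm1,\qquad \ux\equiv(1,0,1)\bmod 2,\qquad 0<10|x_1|\le|x_0| .
$$

\begin{lemma}\label{descent}
There are no $\ux,\uy\in\cE$ with $\tr(S(\ux)MS(\uy))=0$.
\end{lemma}

\begin{proof}
Choose a counterexample with $|x_0|+|y_0|$ minimal. Applying $*$ and conjugating by $\mathrm{diag}(1,-1)$ shows that the trace is unchanged if we exchange $\ux$ and $\uy$ and change the signs of $x_1$ and $y_1$. So we may assume that $0<x_0\le y_0$.

The matrix $M^*S(\ux)S(\uy)=(S(\uy)S(\ux)M)^*$ has trace $0$ and determinant $\pm1$, and it is congruent to $M$ modulo $2$. So it equals $\pm S(\uz)$, where $\det(\uz)=\pm1$, $\uz\equiv(1,0,1)\bmod2$ and $z_0>0$. Put $r=x_1/x_0$, $r'=y_1/y_0$ and $\lambda=y_0/x_0\ge1$. The lower left entries in $S(\ux)MS(\uz)=\pm S(\uy)$ and in $MS(\uz)=\pm S(\ux)S(\uy)$ give
\begin{equation}\label{entries}
 \lambda=|(3-2r)z_0+(2-r)z_1|,\qquad |2z_0+z_1|=x_0y_0|r-r'| .
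\end{equation}
Since $S(\uy)$ maps the column $(y_1,y_0)$ to $\pm(1,0)$, the matrix $S(\uz)$ maps it to $\pm(2x_1-3x_0,\,2x_0-x_1)$. The second coordinate gives
\begin{equation}\label{close}
 |z_1-r'z_0|=(2-r)/\lambda .
\end{equation}

Suppose that $z_0=1$. By \eqref{close}, $z_1\in\{0,\pm2\}$. If $z_1=0$, then $|r'|=(2-r)/(3-2r)>1/2$, which is excluded. If $z_1=2$, then $\lambda>6$, against \eqref{close}. If $z_1=-2$, then \eqref{entries} gives $\lambda=1$ and $r'=r$, and \eqref{close} gives $r'=-r$. This is impossible, as $r\ne0$.

So $z_0\ge3$, and $\det(\uz)=\pm1$ implies $|z_1|\ge2$. By \eqref{entries} and \eqref{close}, we have $\lambda\ge2.59z_0-4.41/\lambda$. This gives first $\lambda>3$, and then $\lambda>2.1z_0$. Thus $|z_1|<z_0/10+1/z_0$ by \eqref{close}. It follows that $z_0>10$, and then that $10|z_1|<z_0+1$. So $\uz\in\cE$. Since $z_0<\lambda\le y_0$ and $S(\ux)MS(\uz)$ has trace $0$, the pair $(\ux,\uz)$ is a smaller counterexample.
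\end{proof}


\section{Proof of Theorem \ref{main}}

Suppose that $[\bQ(\xi):\bQ]>2$ and $\Theta(\xi)\le1$. Take the system given by Lemma \ref{system}, and use the notation of Lemma \ref{asymptotic}. All indices below are assumed to be sufficiently large. We have
\begin{equation}\label{Kbound}
 K_k\le(1+o(1))\,|t||q|^\gamma H(A_k)^{-\gamma^2}.
\end{equation}
Fix a parity of $k$ for which $H(A_k)=h_0$ and $H(A_{k+1})=h$, and call the indices of this parity {\it good}. For good $k$, \eqref{K}, \eqref{Kbound} and Lemma \ref{half} give
$$
 m_k^\gamma|e_k|n_k^{1/\gamma}
 \le(1+o(1))\Big(\frac{|t||q|^\gamma}{h_0h^\gamma}\Big)^{\gamma}<2^\gamma .
$$
Since $2^\gamma=2\cdot2^{1/\gamma}<4$ and $2^{\gamma^2}<7$, every good $k$ satisfies
\begin{equation}\label{good}
 m_k=1,\quad |e_k|\le3,\quad n_k\le6,\quad \min\{|e_k|,n_k\}=1 .
\end{equation}

We first extend this information to all indices. By Lemma \ref{recurrence}, $Q_{k+1}$ is orthogonal to $\ux_{k-2}$. So it is a linear combination of $Q_{k-2}$ and $Q_{k-1}$, with integer coefficients if $m_{k-2}=1$. In that case, $\det(Q_{k-2},Q_{k-1},Q_k)$ divides $\det(Q_{k-1},Q_k,Q_{k+1})$. By \eqref{dets}, we deduce that
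\begin{equation}\label{divides}
 n_{k-1}\mid n_k\quad\text{whenever}\quad m_{k-2}=m_k=1 .
\end{equation}
It follows that $e_k$ and $n_k$ are always coprime. This is clear for good $k$. For the other parity, a prime $p$ dividing both would divide $n_{k+1}$ by \eqref{divides}. The primitive points $\ux_k$ and $\ux_{k+1}$ would then be proportional modulo $p$. So $p$ would also divide $e_{k+1}$, against \eqref{good}.

Now write the relation of Lemma \ref{recurrence} as
\begin{equation}\label{uv}
 \ux_{k-2}=u_k\ux_k+v_k\ux_{k+1},\quad
 u_k=\langle\ux_k,\ux_{k+1}\rangle/\rho_k,\quad v_k=-e_k/\rho_k .
\end{equation}
The number $v_k^2e_{k+1}=e_{k-2}$ is an integer. So is $v_kn_{k+1}$, because $\ux_k\wedge\ux_{k-2}=\pm v_kn_{k+1}Q_{k+1}$. By coprimality, $v_k\in\bZ$. As $D_{k-1}=|v_k|D_k$, the positive integers $D_k$ are eventually constant. Thus
$$
 v_k=\pm1,\quad u_k\in\bZ,\quad e_{k+1}=e_{k-2},\quad N_k=\pm N_{k-1}^* .
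$$
For good $k$, the equality $D_k=D_{k-1}$ reads $n_{k+1}=m_{k-1}n_{k-1}$. Since $n_k\le D_k$ is bounded, this forces $m_k=1$ for all large $k$. By \eqref{divides}, $n_k$ is then eventually equal to a constant $n\le6$. From now on, we take $N=N_k$ for one large even $k$. By \eqref{dets} and \eqref{identities},
$$
 |t|=n^2,\qquad \nu=e_{k-1}e_ke_{k+1}.
$$

We claim that $(\xi,N)$ is critical. The sequence $f_k=|e_k|$ has period $3$, so \eqref{good} shows that $f_k\le3$ for all $k$, and that $n=1$ unless all $f_k$ are $1$. The periodic sequence
$$
 \kappa_k=n^{1/\gamma^2}\big(f_{k-1}^{\gamma}f_k^{1/\gamma}/f_{k+1}\big)^{1/2}
$$
satisfies $\kappa_{k+1}\kappa_k^{1/\gamma}=f_kn^{1/\gamma}$. By \eqref{K}, the numbers $\delta_k=\log(K_k/\kappa_k)$ are bounded and satisfy $\delta_{k+1}=-\delta_k/\gamma+o(1)$. Hence $\delta_k\to0$. The largest value $\kappa$ of $\kappa_k$ is attained at infinitely many indices of each parity, so \eqref{Kbound} gives
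\begin{equation}\label{kappa}
 \kappa h^{\gamma^2}\le|t||q|^\gamma .
\end{equation}
In particular, $\kappa<2$ by Lemma \ref{half}. If all $f_k$ are $1$, then $|\nu|=1$ and $\kappa=n^{1/\gamma^2}$, and \eqref{kappa} becomes $h^\gamma\le n|q|$, as claimed.

Otherwise $n=1$, so $\ux_{k-2},\ux_{k-1},\ux_k$ form a basis of $\bZ^3$. By \eqref{uv}, $e_k$ divides both $\langle\ux_k,\ux_{k+1}\rangle$ and $\langle\ux_k,\ux_{k-2}\rangle$ for each $k$. If $f_k$ were constant, its value would therefore divide $\det(\ux)$ for every $\ux\in\bZ^3$, which is absurd. If its values were $2$ and $3$, we could choose $k$ with $f_{k-1}=3$ and $f_{k+1}=2$, and then $\kappa_k^2\ge3^\gamma2^{1/\gamma}/2>4$. So we can choose $k$ with $f_{k-1}>f_{k+1}=1$. The condition $f_{k-1}^\gamma f_k^{1/\gamma}=\kappa_k^2<4$ then forces $f_{k-1}=2$ and $f_k=1$. Thus $|\nu|=2$ and $\kappa\ge2^{\gamma/2}$, and \eqref{kappa} gives $h^\gamma\le|q|/\sqrt2$. This proves the claim.

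It remains to exclude the two cases of Lemma \ref{list}. Suppose that $n=4$ and $\nu=1$. As $\ux_{k-1}\wedge\ux_k\equiv0\bmod4$, we have $\ux_{k-1}\equiv\pm\ux_k\bmod4$. So the numbers $e_k=\pm1$ are all equal, and $\nu=1$ gives $e_k=1$. Write
$$
 \pm\ux_{k-1}=\ux_k+4\uy,\qquad \pm\ux_{k+1}=\ux_k+4\uz .
$$
Since $D_k=16$, the points $\ux_k,\uy,\uz$ form a basis of $\bZ^3$. On this basis, the linear form $\langle\ux_k,\cdot\,\rangle$ takes the even values $2$, $-4\det(\uy)$ and $-4\det(\uz)$. So $x_{k,0}$ and $x_{k,2}$ are even, and $1=e_k\equiv-x_{k,1}^2\bmod4$, which is impossible.

Suppose finally that $N\in\{\pm M,\pm M^*\}$ and $|\xi|<1/10$. Then $n=2$ and $e_k=\pm1$. The points $\ux_k$ are all congruent modulo $2$, so $M\equiv S_k^3\equiv S_k\bmod2$. As $x_{k,1}/x_{k,0}\to\xi\ne0$, we conclude that $\ux_k\in\cE$. For one parity of $k$ we have $N_k=\pm M$, and then $S_{k-1}MS_k=\pm S_{k+1}$ has trace $0$. This contradicts Lemma \ref{descent} and completes the proof.


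\section{Proof of Theorem \ref{sharp}}

We use Roy's recursive construction of extremal numbers (see \S5 of \cite{Roy2}), with starting points chosen to make $\xi$ small. Let
$$
 N=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
 S_1=S(\ell+1,1,0),\qquad S_2=S(\ell,1,0).
$$
Put $M_k=N$ for $k$ even and $M_k=N^*$ for $k$ odd, and define
$$
 S_{k+1}=S_{k-1}M_kS_k\qquad(k\ge2).
$$
These integer matrices have determinant $\pm1$, and $S_3=S(\ell^2+2\ell+2,\ell+1,1)$. If $S_{k-1}$, $S_k$ and $S_{k+1}$ have trace $0$, applying $*$ to the recurrence gives
\begin{equation}\label{reverse}
 S_{k+1}=-S_kM_{k+1}S_{k-1}.
\end{equation}
Then $S_{k+2}=\pm S_{k+1}S_{k-1}S_{k+1}$ also has trace $0$. By induction, $S_k=S(\ux_k)$ for points $\ux_k\in\bZ^3$ with $\det(\ux_k)=\pm1$. Moreover $S_{k-1}S_{k+1}S_k=\pm M_k$, so \eqref{identities} gives
\begin{equation}\label{basis}
 \det(\ux_{k-1},\ux_k,\ux_{k+1})=\pm1 .
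\end{equation}

Put $Z_k=|x_{k,0}|$ and $r_k=x_{k,1}/x_{k,0}$. Suppose that $Z_j\ge6$ and $|r_j|\le1/4$ for all $j\le k$, as is the case for $k=2$. The lower left entry of the recurrence gives
$$
 Z_{k+1}=|1+r_i+r_{k-1}r_k|\,Z_{k-1}Z_k,
$$
with $i=k$ or $i=k-1$. The first factor lies between $11/16$ and $21/16$, so $Z_{k+1}\ge4Z_k$. By \eqref{reverse}, we have $S_kS_{k+1}=\pm M_{k+1}S_{k-1}$, whose lower left entry gives
$$
 |r_{k+1}-r_k|\le\frac{5Z_{k-1}}{4Z_kZ_{k+1}}\le\frac{2}{Z_k^2}.
$$
Summing from the index $2$ on, we get $|r_{k+1}-1/\ell|\le3/\ell^2$. Hence $|r_{k+1}|\le1/4$, and by induction these estimates hold for all $k\ge2$.

Therefore $r_k$ converges to a real number $\xi$ with $|\xi-1/\ell|\le3/\ell^2$ and $|\xi-r_k|\ll Z_k^{-2}$. Since $x_{k,2}/x_{k,0}=r_k^2\pm Z_k^{-2}$, we have $\|\ux_k\|\asymp Z_k$ and $L(\ux_k)\ll Z_k^{-1}$. As $\det(\ux_k)=\pm1$, in fact $L(\ux_k)\asymp Z_k^{-1}$. If an integer polynomial $P$ of degree at most $2$ vanishes at $\xi$, then \eqref{scalar} gives $\ux_k\cdot P=0$ for all large $k$, and so $P=0$ by \eqref{basis}. Thus $[\bQ(\xi):\bQ]>2$.

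The numbers $\eta_k=\log(Z_{k+1}/Z_k^\gamma)$ satisfy $\eta_k=-\eta_{k-1}/\gamma+O(1)$. So they are bounded, and $Z_{k+1}\asymp Z_k^\gamma$. Put $Q_k=\ux_{k-1}\wedge\ux_k$ and $Y_k=H(Q_k)$. By \eqref{basis}, $Q_k$ is primitive and $Q_k\wedge Q_{k+1}=\pm\ux_k$. From $Y_k\ll Z_k/Z_{k-1}\asymp Z_{k-2}$ and $Z_k\ll Y_kY_{k+1}$, we get $Y_k\asymp Z_{k-2}$. We also have
$$
 |Q_k(\xi)|=|\det(\ux_{k-1},\ux_k,\Xi)|\ll L(\ux_{k-1})L(\ux_k)\ll Y_{k+3}^{-1}.
$$
So these sequences form a system for $\xi$ with $m_k=n_k=|e_k|=1$, and Lemma \ref{asymptotic} applies with the present matrix $N$. By \eqref{K}, the bounded sequence $\log K_k$ satisfies $\log K_{k+1}=-(\log K_k)/\gamma+o(1)$. Hence $K_k\to1$.

Here $t=1$, $q=1+\xi+\xi^2$, and
$$
 A=(T-\xi)\big((1+\xi)T+1\big),\qquad B=-(T-\xi)(\xi T+1+\xi).
$$
Since $0<\xi\le1/4$, we find $h=1+\xi$. For $Y_k\le X<Y_{k+1}$, the last assertion of Lemma \ref{asymptotic} now gives
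$$
 X^{\gamma^2}\psi(X)\le|Q_k(\xi)|Y_{k+1}^{\gamma^2}
 \sim L(\ux_k)Y_{k+1}^\gamma\le K_{k+1}h^{\gamma^2}q^{-\gamma}.
$$
Letting $k$ tend to infinity, we conclude that
$$
 \Theta(\xi)\le\frac{(1+\xi)^{\gamma^2}}{(1+\xi+\xi^2)^\gamma}
 <1+\xi\le1+\frac{3}{2\ell}.
$$


\end{document}
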